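\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{{\bf P}}
\newcommand{\CC}{{\bf C}}
\newcommand{\RR}{{\bf R}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\sqrt{-1}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The group of Hirano's cuspidal curves, read from their shadow%
\footnote{2020 Mathematics Subject Classification 14H30, 14H50, 57M05}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Hirano \cite{hirano} produced plane curves with many singular points as
pre-images of simpler curves under $[x:y:z]\mapsto[x^n:y^n:z^n]$. A conic
inscribed in the coordinate triangle gives a family of curves of degree
$2n$, which includes Zariski's nine-cuspidal sextic \cite{zar}. Their groups
were found by Cogolludo \cite{cog}. This note gives a short direct proof of
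his result.

\begin{theorem}\label{group}
Put $f(x,y,z)=x^2+y^2+z^2+2(xz-xy+yz)$ and, for $n\geq1$, put
$\tilde C_n=\{f(x^n,y^n,z^n)=0\}\subset\PP^2$. The group
$\pi_1(\PP^2\setminus\tilde C_n)$ has generators $\e_{i,j}$, where
$i,j\in\ZZ/n\ZZ$, and defining relations
\begin{gather}
\e_{i+2,j}=\e_{i+1,j}^{-1}\,\e_{i,j}\,\e_{i+1,j},\label{r1}\\
\e_{i,j+2}=\e_{i,j+1}^{-1}\,\e_{i,j}\,\e_{i,j+1},\label{r2}\\
\e_{0,0}\,\e_{0,1}\,\e_{1,1}\,\e_{1,2}\cdots\e_{n-1,n-1}\,\e_{n-1,0}=1.
\label{r3}
\end{gather}
\end{theorem}

The proof in \cite{cog} has two stages. The group of the conic together with
the triangle is computed from the braid monodromy around eight singular
fibers. Then Reidemeister--Schreier rewriting is applied to a subgroup of
index $n^2$, and the outcome is simplified. Other treatments of the first
stage are in \cite[Corollary~2]{atu} and in \cite{acm}, where it is a short
application of a general theorem deduced from the Zariski--van Kampen
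method. They leave the second stage to be done. One can instead lift the
braid monodromy itself, as is done for $n=3$ in \cite[\S6.3]{aco}.

We need neither stage. Place a light at the origin of $\CC^2$. The
illuminated part of the complement of $\tilde C_n$ is star-shaped, and the
shadow consists of $n^2$ real walls which cross along $2n^2$ surfaces. The
walls are the generators, the surfaces are the relations (\ref{r1}) and
(\ref{r2}), and the line at infinity is (\ref{r3}). The only computation is
to follow two circles through the walls, and the relations appear exactly as
they are stated. No information about the singular points is used.

Reading a group from a shadow is Wirtinger's method for knots \cite{cf},
which is also standard for knotted surfaces \cite{cs}. Fox and Neuwirth
\cite{fn} used strata of codimension one and two in the same way to present
the braid groups. For plane curves, presentations of Wirtinger type have been
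obtained from the real picture in \cite{acm}, and from Turaev's shadows (a
different notion) in \cite{ikn}. Our contribution is the observation that
the radial shadow of $\tilde C_n$ can be written down, and that
Theorem~\ref{group} is its Wirtinger presentation.

The second result of \cite{cog} is the case of odd $n$ in the next theorem.
It is derived there from Libgober's superabundance formula, with a remark
that the exponent could also be obtained from the group. We follow that
remark, using Fox's calculus \cite{cf} in the form of cocycles. The parity of
$n$ plays no role.

\begin{theorem}\label{alex}
For every $n\geq1$, the curve $\tilde C_n$ has Alexander polynomial
\[
\Delta_{\tilde C_n}(t)=\big(t^{n-1}-t^{n-2}+\dots+(-1)^{n-1}\big)^3 .
\]
\end{theorem}

Section~1 describes the shadow. Section~2 proves Theorem~\ref{group}, using
only transversality. Section~3 reduces Theorem~\ref{alex} to a linear
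recurrence.

\section{Construction of the shadow of $\tilde C_n$}

Let $\omega=e^{\pi\I/n}$ and $\zeta=\omega^2$. Identify $(x,y)\in\CC^2$ with
$[x:y:\omega]$, and let $U=\CC^2\setminus\tilde C_n$. Call $(u,v)$ a
\emph{pair of roots} for $(x,y)$ if $u^2=x^n$ and $v^2=y^n$. The equation of
the curve then splits:
\begin{equation}\label{split}
f(x^n,y^n,-1)=\big(1-(u+v)^2\big)\big(1-(u-v)^2\big).
\end{equation}
For $k=0,1,2$, let $U_k$ be the set of points of $U$ at which exactly $k$ of
these two factors are negative real numbers. The unordered pair of factors
does not depend on the choice of roots, it varies continuously, and neither
factor vanishes on $U$. Hence $U_2$ and the \emph{shadow} $U_1\cup U_2$ are
closed in $U$.

For $u,v\notin(-\infty,0]$ and $i,j\in\ZZ/n\ZZ$ define, with principal powers,
\[
\phi_{i,j}(u,v)=(\zeta^iu^{2/n},\,\zeta^jv^{2/n}).
\]
These are the $n^2$ distinct points having $(u,v)$ as a pair of roots, and
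each $\phi_{i,j}$ is a local biholomorphism. Since $\arg u=\arg(-u)\pm\pi$
when $\pm\im u>0$, we have
\begin{equation}\label{shift}
\begin{aligned}
\phi_{i,j}(u,v)&=\phi_{i\pm1,j}(-u,v)&&\text{if }\pm\im u>0,\\
\phi_{i,j}(u,v)&=\phi_{i,j\pm1}(u,-v)&&\text{if }\pm\im v>0.
\end{aligned}
\end{equation}
The three sets $U_k$ are as follows.

\begin{enumerate}
\item[(i)] \emph{$U_0$ is star-shaped about the origin.}

{\bf Proof.} It is the subset of $\CC^2$ where neither of the numbers
$(u\pm v)^2$ lies in $[1,\infty)$. Multiplying $(x,y)$ by $s\in[0,1]$
multiplies both numbers by $s^n$. \quad$\Box$

\item[(ii)] \emph{$U_1$ is a smooth real hypersurface. Its components are the
$n^2$ walls $W_{i,j}=\phi_{i,j}(A)$, where
\[
A=\{(u,v)\in\CC^2\mid u+v\in(1,\infty),\ (u-v)^2\notin[1,\infty)\}.
\]
The direction of increasing $\im(u+v)$ co-orients each wall.}

{\bf Proof.} In the coordinates $u\pm v$, the set $A$ is the product of a
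half-line and a plane with two slits, so it is connected. If $(u,v)\in A$ and
one of $u,v$ is real, then both are real, and both are positive because
$|u-v|<1<u+v$. Thus $\phi_{i,j}$ is defined on $A$. A point lies in $U_1$ if
and only if it has a pair of roots in $A$, and this pair is unique. So $U_1$
is the disjoint union of the $W_{i,j}$, each an injective image of $A$. Near
a point of $A$ the second factor of (\ref{split}) stays outside
$(-\infty,0]$. Hence, in the chart $\phi_{i,j}$, both $U_1$ and $W_{i,j}$ have
the local equation $\im(u+v)=0$. \quad$\Box$

\item[(iii)] \emph{The set $R=U_2\cap\{xy=0\}$ consists of $2n$ disjoint open
rays. The rest of $U_2$ is a smooth real surface, whose $2n^2$ components are
\[
S_{i,j}=\phi_{i,j}(\{0<u<v-1\}),\qquad S'_{i,j}=\phi_{i,j}(\{0<v<u-1\}).
\]}

{\bf Proof.} On $U_2$ both $u+v$ and $u-v$ are real, so we may take
$u,v\geq0$. The condition defining $U_2$ then reads $|u-v|>1$. For $uv=0$
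this gives the rays. For $uv\neq0$ it gives two disjoint connected open
subsets in each of the $n^2$ quadrants
$\zeta^i\RR_{>0}\times\zeta^j\RR_{>0}$. \quad$\Box$
\end{enumerate}

\section{Fundamental group of $\PP^2\setminus\tilde C_n$}

We start from $U_0$ and put back, in turn, the walls, the surfaces, the rays
and the line at infinity. Each step is covered by the following standard
lemma. A \emph{meridian} of a submanifold of real codimension two is the
boundary of a small transverse disc.

\begin{lemma}\label{gp}
Let $N$ be a submanifold of real codimension $k$ in a connected smooth
manifold $M$, and suppose that $N$ is a closed subset of $M$.
\begin{enumerate}
\item[\rm(a)] Suppose that $k=1$, that $N$ is co-oriented and that
$M\setminus N$ is simply connected. Then $\pi_1(M)$ is the free group on the
components of $N$. A loop transverse to $N$ represents the word which lists
the components it crosses, with the signs of the crossings as exponents.
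\item[\rm(b)] If $k\geq2$, then $\pi_1(M\setminus N)\to\pi_1(M)$ is onto. For
$k=2$ its kernel is normally generated by one meridian of each component of
$N$. For $k\geq3$ its kernel is trivial.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} Make all loops and null-homotopies transverse to $N$.

(a) Under a null-homotopy, $N$ pulls back to disjoint circles and arcs in the
disc. Each arc joins a letter of the boundary word to its inverse, so this
word cancels completely. Reading words is therefore a homomorphism from
$\pi_1(M)$ to the free group. It is onto because $M\setminus N$ is connected.
Suppose that a loop makes two consecutive crossings of one component $W$,
with opposite signs. As $W$ is connected and $M\setminus N$ is simply
connected, the part between them can be moved to run alongside $W$, and then
pushed through $W$. Thus a loop with trivial word can be moved into
$M\setminus N$, where it contracts.

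(b) Loops miss $N$, and so do discs if $k\geq3$. If $k=2$, a disc meets $N$ in
finitely many points, so its boundary is a product of conjugates of
meridians. Any two meridians of one component are conjugate up to inversion,
as one sees by sliding along a path in that component. \quad$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{group}.}
\emph{The walls.} By (i), (ii) and Lemma~\ref{gp}(a), the group
$\pi_1(U_0\cup U_1)$ is free, with one generator $\e_{i,j}$ for each wall
$W_{i,j}$.

\smallskip
\emph{The surfaces.} For small $\delta>0$, a meridian of $S_{i,j}$ at the
point $\phi_{i,j}(1,3)$ is the circle $\phi_{i,j}(u,v)$, where
\[
v+u=4+\I\,\delta\cos\theta,\qquad v-u=2+\I\,\delta\sin\theta .
\]
It meets a wall exactly when $v+u$ or $v-u$ is real. We have
$\im u=\frac\delta2(\cos\theta-\sin\theta)$, so (\ref{shift}) tells us which
wall it meets:
\[
\begin{array}{c|c|c|l}
\theta&\text{pair of roots in }A&\text{wall}&\text{direction}\\ \hline
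0&(-u,v),\ \ \im u>0&W_{i+1,j}&\im(v-u)\text{ increases}\\
\pi/2&(u,v)&W_{i,j}&\im(v+u)\text{ decreases}\\
\pi&(-u,v),\ \ \im u<0&W_{i-1,j}&\im(v-u)\text{ decreases}\\
3\pi/2&(u,v)&W_{i,j}&\im(v+u)\text{ increases}
\end{array}
\]
By Lemma~\ref{gp}(b), putting back $S_{i,j}$ imposes
\[
\e_{i+1,j}\,\e_{i,j}^{-1}\,\e_{i-1,j}^{-1}\,\e_{i,j}=1,
\]
which is (\ref{r1}) with $i$ lowered by one. Exchanging $x$ and $y$, we see
that the surfaces $S'_{i,j}$ impose (\ref{r2}).

\smallskip
\emph{The rays.} These have codimension three and change nothing. Hence
(\ref{r1}) and (\ref{r2}) are defining relations for $\pi_1(U)$.

\smallskip
\emph{The line at infinity.} The set $\{z=0\}\setminus\tilde C_n$ is
connected, so it imposes one more relation. On the line $y=\omega x$ the
polynomial (\ref{split}) equals $1+4x^{2n}$. All $2n$ points of
$\tilde C_n$ on this projective line therefore lie in $|x|<1$, and the circle
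$|x|=1$ is homotopic in $U$ to a meridian of $\{z=0\}$. This circle is made
of the consecutive arcs
\[
\phi_{i,i}(u,v),\qquad u=e^{\I\theta},\quad v=\I\,u,\quad
-\tfrac\pi2\leq\theta<\tfrac\pi2,
\]
for $i=0,\dots,n-1$. On each of them
$u\pm v=\sqrt2\,e^{\I(\theta\pm\pi/4)}$, so there are just two crossings,
both positive. At $\theta=-\pi/4$ we have $(u,v)\in A$, and the wall is
$W_{i,i}$. At $\theta=\pi/4$ we have $(u,-v)\in A$ and $\im v>0$, and the wall
is $W_{i,i+1}$ by (\ref{shift}). The circle thus reads
$\prod_{i=0}^{n-1}\e_{i,i}\,\e_{i,i+1}$, which gives (\ref{r3}). \quad$\Box$

\section{Alexander polynomial of $\tilde C_n$}

Let $C=\{F=0\}$ be a reduced plane curve of degree $d$. By a theorem of
Randell \cite{ran} (see also \cite{oka}), its Alexander polynomial, taken with
respect to a generic line at infinity, is the characteristic polynomial of
the monodromy on the first homology of the Milnor fiber
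$\{F=1\}\subset\CC^3$. This fiber is a $d$-fold cyclic cover of
$\PP^2\setminus C$. Splitting its cohomology into eigenspaces gives the usual
formula
\begin{equation}\label{eig}
\Delta_C(t)=\prod_{\xi^d=1}(t-\xi)^{h(\xi)},\qquad
h(\xi)=\dim H^1\big(\pi_1(\PP^2\setminus C),\CC_\xi\big),
\end{equation}
where every positive meridian of $C$ acts on $\CC_\xi$ as multiplication by
$\xi$.

\medskip
\noindent{\bf Proof of Theorem \ref{alex}.}
The curve $\tilde C_n$ is reduced, since it meets the line $y=\omega x$ in
$2n$ distinct points. Each $\e_{i,j}$ is a positive meridian of $\tilde C_n$,
being the word read by the small circle $\phi_{i,j}(u,u)$,
$2u=1+\delta e^{\I\theta}$.

Fix $\xi$ with $\xi^{2n}=1$ and put $q=-1/\xi$. A cocycle $c$ satisfies
$c(gg')=c(g)+g\cdot c(g')$. It is determined by the numbers
$c_{i,j}=c(\e_{i,j})$, which are subject to one linear equation for each
defining relation. Written as
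$\e_{i,j}\e_{i+1,j}=\e_{i+1,j}\e_{i+2,j}$, relation (\ref{r1}) says that each
column of the matrix $(c_{i,j})$ lies in
\[
E=\{a:\ZZ/n\ZZ\to\CC\mid a_{i+2}-a_{i+1}=q\,(a_{i+1}-a_i)\text{ for all }i\}.
\]
Relation (\ref{r2}) says the same of each row, so together they say that
$(c_{i,j})\in E\otimes E$. The differences $a_{i+1}-a_i=q^i(a_1-a_0)$ must add
up to zero over a period. Hence $E$ consists of the constants, unless
$1+q+\dots+q^{n-1}=0$, in which case the sequences $1$ and $q^i$ are a basis.
Accordingly $E\otimes E$ has the basis $c_{i,j}=\alpha^i\beta^j$, with
$\alpha=\beta=1$ in the first case and $\alpha,\beta\in\{1,q\}$ in the second.

Relation (\ref{r3}) asks for the vanishing of the linear form
$\sum_{i=0}^{n-1}\xi^{2i}(c_{i,i}+\xi c_{i,i+1})$. On a basis element this
form takes the value
\[
(1+\xi\beta)\sum_{i=0}^{n-1}(\xi^2\alpha\beta)^i .
\]
It is zero on every non-constant basis element: either $\beta=q$ and the
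first factor vanishes, or $(\alpha,\beta)=(q,1)$ and the sum is
$\sum q^{-i}=0$. On the constant element it is $1+\xi+\dots+\xi^{2n-1}$. So
for $\xi\neq1$ the constants are cocycles, and they are exactly the
coboundaries. For $\xi=1$ the non-zero constants are not cocycles, and all
coboundaries vanish. In both cases
\[
h(\xi)=(\dim E)^2-1 .
\]
Thus $h(\xi)=3$ if $(-\xi)^n=1$ and $\xi\neq-1$, and $h(\xi)=0$ otherwise. By
(\ref{eig}), $\Delta_{\tilde C_n}(t)$ is the cube of
$\big(t^n-(-1)^n\big)/(t+1)$. \quad$\Box$

\end{document}
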